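\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:top}}
\newtheorem*{thmB}{Theorem \ref{thm:bij}}
\newtheorem*{thmC}{Theorem \ref{thm:fibers}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ntop}{N^{\mathrm{top}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
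\DeclareMathOperator{\Sym}{Sym}

\title{Kac diagrams for arbitrary Weyl group elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20G07; Secondary 17B40, 17B67, 20F55}

\begin{document}

\begin{abstract}
Suppose $G$ is a connected semisimple complex group and $N$ is the normalizer of a maximal torus. DeBacker and Haley showed, case by case, that distinct elliptic classes in the Weyl group have distinct Kac diagrams. We remove the ellipticity hypothesis in two ways, with or without a twist. We (a) exhibit, by a uniform argument, a canonical dense open subset of $N$ whose $N$-classes correspond bijectively to the semisimple classes of $G$, and (b) determine all fibers of the Adams--He--Nie map from arbitrary Weyl group classes to Kac diagrams. Each fiber has a unique most elliptic member.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose $G$ is a connected semisimple complex group and $N$ is the normalizer of a maximal torus. A semisimple class of $G$ may meet $N$ in several $N$-classes. DeBacker and Haley~\cite{DH} proved that at most one of these lies over an elliptic class of the Weyl group. We extend their theorem to all semisimple classes and to all Weyl group classes.

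\subsection*{The map $\psi_G$}
Fix a pinning $(A,B,\{X_\alpha\}_{\alpha\in\Delta})$ of $G$ and an automorphism $\vartheta$ that preserves it. Write $\fg$ and $\fh$ for the Lie algebras of $G$ and $A$, and put $N=N_G(A)$ and $W=N/A$. We regard $\vartheta$-conjugacy as the conjugation action of $G$, $N$, $W$ on the cosets $G\vartheta$, $N\vartheta$, $W\vartheta$. Let $[W\vartheta]$ be the set of classes in $W\vartheta$, and let $\cX$ be the set of semisimple classes in $G\vartheta$. The semisimple classes are the closed orbits, so $\cX$ is the affine variety $G\vartheta/\!/G$.

For $w\in W\vartheta$ let $N_w\subset N\vartheta$ be the set of lifts of $w$. We call $w$ \emph{elliptic} if $\fh^w=0$. In that case $N_w$ is a single $A$-orbit, so it determines a point $\psi_G(w)\in\cX$. The main theorem of~\cite{DH} says that $\psi_G$ is injective on elliptic classes. It is proved there with matrices for the classical groups and with the tables of~\cite{AHN} for the exceptional ones.

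\subsection*{Top Cartan subalgebras and the map $\Xi_G$}
Suppose $\sigma$ is a semisimple automorphism of $\fg$, of finite or infinite order. Let $G^\sigma$ be the \emph{connected} subgroup of $G$ with Lie algebra $\fg^\sigma$. On a $\sigma$-stable Cartan subalgebra $\ft$, the characteristic polynomial of $\sigma$ is a product $\prod_e\phi_e^{m_e}$ of cyclotomic polynomials. Call $m(\ft)=(m_e)_{e\ge1}$ the \emph{type} of $\ft$. Write $m\prec m'$ if $m_e<m'_e$ at the largest $e$ where the two sequences differ. We say that $\ft$ is \emph{top} if no $\sigma$-stable Cartan subalgebra has larger type. When $\sigma$ is an involution, top means maximally split.

\begin{thmA}
The top Cartan subalgebras for $\sigma$ form a single $G^\sigma$-orbit. Every $\sigma$-stable Cartan subalgebra $\ft$ with $\ft^\sigma=0$ is top.
\end{thmA}

Let $\Ntop$ be the set of $n\in N\vartheta$ such that $\fh$ is top for $\Ad(n)$.

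\begin{thmB}
The set $\Ntop$ is open and dense in $N\vartheta$, and the natural map from the $N$-classes in $\Ntop$ to $\cX$ is bijective. The resulting map $\Xi_G\colon\cX\to[W\vartheta]$ is surjective. Its fiber over the class of $w$ is irreducible and locally closed, of dimension $\dim\fh^w$.
\end{thmB}

For elliptic $w$ the component $N_w$ is one orbit, so density forces $N_w\subset\Ntop$. Thus the injection of~\cite{DH} is the zero-dimensional part of this bijection, and $\Xi_G$ is a left inverse of $\psi_G$. The proofs of these two theorems use no list of conjugacy classes. All simply laced algebras are treated at once, and all the others are treated at once by folding.

\subsection*{The map $\zeta$ on all classes}
Every $w\in W\vartheta$ is elliptic in some Levi subgroup. Lifting $w$ by means of the derived group of that Levi subgroup, as in~\cite[Section~8]{AHN}, gives a $G$-class $\zeta(w)$ of finite order automorphisms of $\fg$, or equivalently a Kac diagram up to symmetry. On elliptic classes this is the map $\zeta$ of~\cite{DH}. On all of $[W\vartheta]$ it is usually not injective.

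\begin{thmC}
Every nonempty fiber of $\zeta$ on $[W\vartheta]$ contains exactly one class for which $\dim\fh^w$ is minimal. If $\fg$ is simple, the fibers are the equivalence classes generated by the arrows in Table~\ref{tab}.
\end{thmC}

This also contains the theorem of~\cite{DH}. Its first assertion is the semisimple counterpart of a theorem of Lusztig~\cite{Lu} about his map to unipotent classes. As an example of the second, the $112$ classes of $W(E_8)$ produce exactly $102$ Kac diagrams. Our proof of Theorem~\ref{thm:fibers} does go type by type, and it uses Carter's lists of classes~\cite{Ca}.

\subsection*{Earlier work}
Vinberg's Cartan subspaces~\cite{Vi} are used in~\cite{RLYG} to relate torsion automorphisms to Weyl group elements. Adams, He, and Nie~\cite{AHN} give a uniform algorithm for computing $\psi_G$. Following~\cite{HN}, it treats the eigenvalues of $w$ in order of increasing angle, and our ordering of types is modeled on this. Our main tool is the level one module of Kac--Peterson~\cite{KP} and Lepowsky~\cite{Le}; the idea of comparing the descriptions of this module given by different Cartan subalgebras comes from~\cite{KP}. For the types $E_\ell$, lifts of Weyl group elements are tabulated as ``shift vectors'' in~\cite{Bo} (see also~\cite{HM}), so we do not claim that the individual coincidences in those three rows of Table~\ref{tab} are new. We do not use those tables.

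\section{Notation and known results}

\subsection{Notation}\label{sec:notation}
Suppose $\sigma$ is a semisimple automorphism of $\fg$. ``Stable'' will mean $\sigma$-stable. For $s\in\Q$ and a stable subspace $\ft$, let $\ft_s$ be the $e^{2\pi is}$-eigenspace of $\sigma$ in $\ft$. A stable Cartan subalgebra $\ft$ is \emph{elliptic} if $\ft_0=0$. We let $d(\ft)$ be the largest order of an eigenvalue of $\sigma$ on $\ft$, with $d(0)=0$. For $w\in W\vartheta$ we write $m(w)$ for its type on $\fh$.

Suppose $\fm$ is a stable Levi subalgebra with center $\fz$ and derived algebra $\fm'$. The stable Cartan subalgebras of $\fg$ inside $\fm$ are the sums $\fz\oplus\ft'$ with $\ft'$ a stable Cartan subalgebra of $\fm'$. Their types compare as the types of the $\ft'$ do.

Suppose $\sigma$ permutes the simple ideals $\fg^1,\dots,\fg^k$ of $\fg$ cyclically. Then $\ft\mapsto\ft\cap\fg^1$ is a bijection from the stable Cartan subalgebras of $\fg$ to the $\sigma^k$-stable ones of $\fg^1$. If $\sigma^k$ has characteristic polynomial $P(t)$ on $\ft\cap\fg^1$, then $\sigma$ has characteristic polynomial $P(t^k)$ on $\ft$.

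\subsection{Cartan subspaces}
A \emph{Cartan subspace} of $\fg_{1/d}$ is a maximal subspace consisting of commuting semisimple elements.

\begin{lemma}\label{lem:vinberg}
Stable Cartan subalgebras exist, and every Cartan subspace of $\fg_{1/d}$ lies in one. Any two Cartan subspaces of $\fg_{1/d}$ are $G^\sigma$-conjugate.
\end{lemma}

\begin{proof}
Existence is~\cite[Theorem~7.5]{St}. Applying it to the centralizer of a Cartan subspace, which is a stable Levi subalgebra, gives the second claim. The last claim is Vinberg's conjugacy theorem~\cite[Theorem~1]{Vi} for the $\Z/d$-graded reductive algebra $\fg^{\sigma^d}$.
\end{proof}

\subsection{Level one modules}\label{sec:level}
Suppose $\fg$ is simple and simply laced, with Cartan subalgebra $\ft$ and root lattice $Q$. Normalize the invariant form so that $(\alpha,\alpha)=2$ for roots $\alpha$, and regard $Q$ as a subset of $\ft$. By~\cite{FK}, the basic representation of the untwisted affine algebra is
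\[
\cV=\Sym\bigl(t^{-1}\ft[t^{-1}]\bigr)\otimes\C_\varepsilon[Q].
\]
Here $\C_\varepsilon[Q]$ is a twisted group algebra with basis $e^\nu$. It satisfies $e^\nu e^\lambda=(-1)^{(\nu,\lambda)}e^\lambda e^\nu$, and $e^\nu$ has degree $|\nu|^2/2$. The degree one part of $\cV$ is $\fg$, with root spaces $\C e^\alpha$.

The group $\mathrm{Aut}(\fg)$ acts on $\cV$, preserving degrees and fixing the vacuum. If $\sigma$ stabilizes $\ft$ and acts on it by $w$, then $\sigma$ acts on the first factor of $\cV$ through $w$. It acts on the second by an algebra automorphism with $\sigma(e^\nu)\in\C^\times e^{w\nu}$. We call $\sigma$ a \emph{standard} lift of $w$ if $\sigma(e^\nu)=e^\nu$ for all $\nu\in Q^w$.

Every $w$ has a standard lift, of finite order, that permutes the elements $\pm e^\nu$; see~\cite{Le} or~\cite[Section~4.1]{BK}. Two standard lifts differ by a character of $Q/Q^w\cong(1-w)Q$. Such a character has the form $\chi\circ(1-w)$ with $\chi$ a character of $Q$. Hence all standard lifts of $w$ are conjugate under the maximal torus.

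\begin{lemma}\label{lem:pinned}
A pinned automorphism is standard if each of its orbits of simple roots consists of mutually orthogonal roots.
\end{lemma}

\begin{proof}
The pinning vectors belonging to an orbit commute in $\C_\varepsilon[Q]$ and are permuted, so their product is fixed. The orbit sums span the fixed lattice.
\end{proof}

The following is due to Kac--Peterson~\cite{KP} and Lepowsky~\cite{Le}. It is reviewed in this generality in~\cite[Section~2]{CLM}.

\begin{theorem}\label{thm:KPL}
Suppose $\sigma$ is a standard lift of $w$, and let $p$ be the orthogonal projection of $\ft$ onto $\ft_0$. The affine algebra spanned by a central element $K$ and the elements $X(s)$, for $s\in\Q$ and $X\in\fg_s$, with
\[
[X(s),Y(s')]=[X,Y](s+s')+s\,\delta_{s,-s'}(X,Y)K,
\]
acts with $K=1$ on a graded space
\[
H=\bigoplus_{\mu\in pQ}\Sym\Bigl(\bigoplus_{s>0}\ft_{-s}(-s)\Bigr)\otimes U_\mu .
\]
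The space $U_\mu$ is nonzero and has degree $|\mu|^2/2$, the element $X(-s)$ has degree $s$, and $\ft_0(0)$ acts on the summand indexed by $\mu$ with weight $\mu$.
\end{theorem}

\section{Applications to elliptic elements}

We first record two consequences of Theorems~\ref{thm:top} and~\ref{thm:bij}. In the first, only one of the two elements is assumed to be elliptic.

\begin{cor}
Suppose $w,w'\in W\vartheta$ with $w$ elliptic, and suppose $n\in N_w$ is $G$-conjugate to $n'\in N_{w'}$. Then either $m(w')\prec m(w)$ and $w'$ is not elliptic, or $n'$ is $N$-conjugate to $n$. Moreover, a class in $\cX$ lies in the image of $\psi_G$ if and only if its top Cartan subalgebras are elliptic.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:top}, lifts of elliptic elements lie in $\Ntop$. This gives the last claim and shows that $m(w')\preceq m(w)$. If equality holds, or if $w'$ is elliptic, then $n'\in\Ntop$ and Theorem~\ref{thm:bij} applies.
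\end{proof}

\begin{cor}
If $n\in\Ntop$, in particular if $n$ lifts an elliptic element, then every connected component of the centralizer of $n$ in $G$ meets $N$.
\end{cor}

\begin{proof}
The centralizer permutes the top Cartan subalgebras for $\Ad(n)$, and its identity component is already transitive on them.
\end{proof}

\begin{example}
An element $g\in\mathrm{PGL}_\ell$ acts with cycle type $(\lambda_i)$ on some Cartan subalgebra exactly when its multiset of eigenvalues is a union of cosets of the groups of $\lambda_i$-th roots of unity. So one computes $\Xi_G(g)$ by repeatedly deleting a coset of the largest possible size. The eigenvalues $\{\pm1,\pm i,e^{\pm2\pi i/3}\}$ allow the cycle types $(4,1,1)$ and $(3,2,1)$, and none with fewer parts. Thus Theorem~\ref{thm:top} would fail if ``top'' meant that $\dim\ft^\sigma$ is minimal.
\end{example}

\section{The map from $\Ntop/N$ to $\cX$ is bijective}

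The main step is the following proposition, which we prove in Sections~\ref{sec:red} to~\ref{sec:fold}. The two theorems then follow by induction on Levi subalgebras.

\begin{prop}\label{prop:gap}
Suppose $\sigma$ is a semisimple automorphism of $\fg$, and $\ft$ and $\fs$ are stable Cartan subalgebras. If $\ft$ is elliptic, then $d(\fs)\le d(\ft)$.
\end{prop}

\subsection{Reduction to the simple case}\label{sec:red}
We may assume that $\sigma$ permutes the $k$ simple ideals of $\fg$ cyclically. By Section~\ref{sec:notation}, passing to $\sigma^k$ on one ideal preserves ellipticity and divides both $d(\ft)$ and $d(\fs)$ by $k$. So assume that $\fg$ is simple, and put $d=d(\ft)\ge2$.

The invariant form pairs $\fs_s$ perfectly with $\fs_{-s}$, and $\fs$ is abelian. Taking $s=1/d(\fs)$, we see that it is enough to prove:
\begin{equation}\label{eq:orth}
\text{if $0<s<1/d$, $Y\in\fg_s$, $Z\in\fg_{-s}$, and $[Y,Z]=0$, then $(Y,Z)=0$.}
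\end{equation}

\subsection{The simply laced case}

\begin{lemma}\label{lem:gap}
In the setting of Theorem~\ref{thm:KPL}, suppose $d\geq d(\ft)$, and suppose $|p\beta|^2\ge2/d$ for every root $\beta$ with $p\beta\ne0$. Then \eqref{eq:orth} holds.
\end{lemma}

\begin{proof}
Choose $v\neq0$ in $U_0$. Since $H$ has no negative degrees, $Y(s)v=0$. The vector $Z(-s)v$ has degree $s$, and its $\ft_0$-weights are zero or projections of roots. In a weight $p\beta\ne0$, all degrees are at least $|p\beta|^2/2\ge1/d$. In weight zero, all positive degrees are at least $1/d$, because $\ft_{-s'}=0$ for $0<s'<1/d$. Hence $Z(-s)v=0$. Therefore
\[
0=[Y(s),Z(-s)]v=s\,(Y,Z)\,v.\qedhere
\]
\end{proof}

If $\fg$ is simply laced and $\ft$ is elliptic, then $Q^w=0$ and $p=0$. So $\sigma$, whether inner or outer, is standard, and Lemma~\ref{lem:gap} gives \eqref{eq:orth}.

\subsection{The remaining case}\label{sec:fold}
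Suppose $\fg$ is simple and not simply laced. We use the usual folding $\fg=\tilde\fg^\tau$, $\ft=\tilde\ft^\tau$. Here $\tilde\fg$ is simple and simply laced, and $\tau$ is a pinned automorphism of order $f\in\{2,3\}$. The simple roots moved by $\tau$ form $f$ mutually orthogonal chains $\tau^j\alpha_1,\dots,\tau^j\alpha_k$ of type $A_k$. By Lemma~\ref{lem:pinned}, $\tau$ is standard. Let $Q$ be the root lattice of $\tilde\fg$. Since $\tau$ permutes a basis of $Q$,
\begin{equation}\label{eq:norm}
\{\nu\in Q \mid (1+\tau+\dots+\tau^{f-1})\nu=0\}=(1-\tau)Q .
\end{equation}

The automorphism $\sigma$ is inner, so it extends to an inner automorphism of $\tilde\fg$ commuting with $\tau$. The extension stabilizes $\tilde\ft$, the centralizer of $\ft$. It acts there by an element $w$ of the centralizer $\tilde W^\tau$ of $\tau$ in the Weyl group of $\tilde\fg$. We check the hypotheses of Lemma~\ref{lem:gap} for $(\tilde\fg,\tilde\ft)$ and our given $d=d(\ft)$.

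\begin{lemma}\label{lem:std}
$\sigma$ is a standard lift of $w$.
\end{lemma}

\begin{proof}
Suppose $\nu\in Q^w$. The sum of the $\tau^j\nu$ lies in $\ft^w=0$, so $\nu=(1-\tau)\lambda$ with $\lambda\in Q$ by \eqref{eq:norm}. Then $w\lambda-\lambda$ is fixed by $\tau$. Put $a=e^\lambda$ and write $\sigma(a)=ab$ with $b\in\C^\times e^{w\lambda-\lambda}$. Since $\tau$ is standard, $\tau(b)=b$. Thus $\sigma(a\tau(a)^{-1})=ab\,\tau(ab)^{-1}=a\tau(a)^{-1}$, and this element is a nonzero multiple of $e^\nu$.
\end{proof}

Put $\omega=e^{2\pi i/f}$. Define an $\R$-linear map $\rho\colon Q\otimes\R\to\C^{k+1}$ by sending $\tau^j\alpha_i$ to $\omega^j(e_i-e_{i+1})$ and each $\tau$-fixed simple root to zero. Then $\rho\tau=\omega\rho$, and the kernel of $\rho$ is the fixed space of $\tau$. The group $\tilde W^\tau$ is generated by the products of simple reflections over $\tau$-orbits. Under $\rho$, the generator for a fixed root acts trivially, and the generator for the orbit of $\alpha_i$ acts as the transposition $(i,i+1)$. So $\rho w=\bar w\rho$ for a permutation $\bar w$ of the coordinates.

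Every root of $\tilde\fg$ is $\tilde W^\tau$-conjugate to a simple root, up to sign. Indeed, if $\beta$ is positive and not simple, then $\sum_j\tau^j\beta$ pairs positively with some simple root. The corresponding generator keeps $\beta$ positive and lowers its height. Consequently, for every root $\beta$,
\begin{equation}\label{eq:rho}
\rho(\beta)=0\quad\text{or}\quad\rho(\beta)=\omega^j(e_a-e_b)\ \text{ for some }j,a,b.
\end{equation}

\begin{lemma}\label{lem:cycles}
We have $d(\tilde\ft)=d$.
\end{lemma}

\begin{proof}
It is enough to show that every cycle of $\bar w$ has length at most $d$. Put $P=\phi_2\phi_3\cdots\phi_d$. Since $P(w)$ kills $\ft$, \eqref{eq:norm} gives $P(w)Q\subset(1-\tau)Q$. Apply $\rho$ and reduce modulo $1-\omega$. We find that $P(\bar w)$ kills every $e_a-e_b$ in $\mathbb F_f^{k+1}$, so $(\bar w-1)P(\bar w)$ kills every $e_a$. Thus, if $\bar w$ has a cycle of length $c$, then $t^c-1=\prod_{e\mid c}\phi_e$ divides $\phi_1\cdots\phi_d$ in $\mathbb F_f[t]$.

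Suppose $c>d$, and let $c_0$ be the part of $c$ prime to $f$. A primitive $c_0$-th root of unity in $\bar{\mathbb F}_f$ is a root of $\phi_e$ exactly when $e/c_0$ is a power of $f$. The number $c$ has this form, and every $e\le d$ of this form is a proper divisor of $c$. So this root has larger multiplicity in $t^c-1$ than in $\phi_1\cdots\phi_d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fejer}
If $\beta$ is a root of $\tilde\fg$ and $p\beta\ne0$, then $|p\beta|^2\ge2/d$.
\end{lemma}

\begin{proof}
The map $\rho$ is injective on the fixed space of $w$, because $\ft^w=0$. The vector $\rho(p\beta)$ is the average of $\rho(\beta)$ under $\langle\bar w\rangle$. By \eqref{eq:rho}, whenever this average is nonzero, the absolute values of its coordinates sum to $2$. This applies to every root, so $2p\beta$ is not the projection of a root. Hence $\beta+w^j\beta$ is neither a root nor zero, and so
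\[
(\beta,w^j\beta)\ge0\qquad\text{for all }j\in\Z .
\]

We now use Fej\'er's kernel. Let $\Lambda$ be the function of period one with $\Lambda(x)=\max(0,1-d|x|)$ for $|x|\le1/2$. Its Fourier coefficients are $a_0=1/d$ and $a_j=d\sin^2(\pi j/d)/(\pi j)^2\ge0$ for $j\neq0$. We have $\Lambda(0)=1$. By Lemma~\ref{lem:cycles}, $\Lambda(x)=0$ whenever $e^{2\pi ix}\ne1$ is an eigenvalue of $w$. Therefore $p=\sum_{j\in\Z}a_jw^j$, and
\[
|p\beta|^2=(\beta,p\beta)=\sum_{j\in\Z}a_j(\beta,w^j\beta)\ge a_0(\beta,\beta)=2/d.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:std}, \ref{lem:cycles}, and~\ref{lem:fejer}, Lemma~\ref{lem:gap} gives \eqref{eq:orth} for $\tilde\fg$. The form on $\tilde\fg$ restricts to a nondegenerate invariant form on $\fg$, so \eqref{eq:orth} holds for $\fg$. This proves Proposition~\ref{prop:gap}.\qed

\subsection{Conjugacy of top Cartan subalgebras}

\begin{theorem}\label{thm:top}
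The top Cartan subalgebras for $\sigma$ form a single $G^\sigma$-orbit. Every $\sigma$-stable Cartan subalgebra $\ft$ with $\ft^\sigma=0$ is top.
\end{theorem}

\begin{proof}
We use induction on $\dim\fg$, the case $\fg=0$ being trivial. Let $d$ be the maximum of $d(\fs)$ over the stable Cartan subalgebras $\fs$. Suppose $\ft$ is either top or elliptic. Then $d(\ft)=d$; in the elliptic case this is Proposition~\ref{prop:gap}. Put $\fc=\ft_{1/d}\ne0$, and let $\fm=\fz\oplus\fm'$ be its centralizer, a proper stable Levi subalgebra.

We claim that $\fc$ is a Cartan subspace of $\fg_{1/d}$. By Lemma~\ref{lem:vinberg}, it is enough to show that $\fs_{1/d}=\fc$ for every stable Cartan subalgebra $\fs$ containing $\fc$. If $\ft$ is top, this follows from $m_d(\fs)\le m_d(\ft)$. Suppose $\ft$ is elliptic. Since $\fc\subset\fz$, the elliptic Cartan subalgebra $\ft\cap\fm'$ of $\fm'$ has $d(\ft\cap\fm')<d$. Proposition~\ref{prop:gap}, applied to $\fm'$, gives $d(\fs\cap\fm')<d$. So $\fs_{1/d}=\fz_{1/d}=\fc$, which proves the claim.

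Now let $\ft^*$ be any top Cartan subalgebra. By the claim for $\ft$ and $\ft^*$, and by Lemma~\ref{lem:vinberg}, we may conjugate $\ft^*$ under $G^\sigma$ so that $\ft^*_{1/d}=\fc$. Then $\ft^*\subset\fm$. In $\fm'$, the subalgebra $\ft^*\cap\fm'$ is top and $\ft\cap\fm'$ is top or elliptic. By induction they are conjugate under the connected group with Lie algebra $(\fm')^\sigma$. This group lies in $G^\sigma$ and centralizes $\fz$. Hence $\ft$ is $G^\sigma$-conjugate to $\ft^*$, which proves both assertions.
\end{proof}

\subsection{The bijection}

\begin{theorem}\label{thm:bij}
The set $\Ntop$ is open and dense in $N\vartheta$, and the natural map from the $N$-classes in $\Ntop$ to $\cX$ is bijective. The resulting map $\Xi_G\colon\cX\to[W\vartheta]$ is surjective. Its fiber over the class of $w$ is irreducible and locally closed, of dimension $\dim\fh^w$.
\end{theorem}

\begin{proof}
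Every semisimple element has a top Cartan subalgebra, and this is conjugate to $\fh$. So $\Ntop$ maps onto $\cX$. Suppose $n$ and $n'=gng^{-1}$ lie in $\Ntop$, and put $\sigma=\Ad(n)$. Both $\fh$ and $\Ad(g^{-1})\fh$ are top for $\sigma$. By Theorem~\ref{thm:top} there is $c\in G^\sigma$ with $gc\in N$. Since $c$ commutes with $n$, the element $gc$ conjugates $n$ to $n'$. This proves bijectivity.

Fix $w\in W\vartheta$ and a lift $n$ of finite order, such as a Tits lift. Let $S$ be the identity component of $A^w$. Since $A=S\cdot(1-w)A$, the sets $N_w$ and $Sn$ have the same image $\cX_w$ in $\cX$. If $\chi$ is a weight of $S$ on $\fg$, then a fixed nonzero multiple of $\chi(s)$ is an eigenvalue of $\Ad(sn)$ for all $s\in S$. So $\chi$ is integral over $\C[\cX]$. These weights are closed under inversion and generate a subgroup of finite index in the character group of $S$. Hence $S\to\cX$ is a finite morphism, and $\cX_w$ is closed and irreducible of dimension $\dim\fh^w$.

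By definition, $\Ntop\cap N_w$ is the preimage in $N_w$ of the open subset
\[
\cX_w\smallsetminus\bigcup_{m(w')\succ m(w)}\cX_{w'}
\]
of $\cX_w$, and this subset is the fiber of $\Xi_G$ over the class of $w$. It remains to show that it is not empty.

Choose $s\in S$ generating a Zariski dense subgroup of $S$. Put $\sigma=\Ad(sn)$, and let $\fm$ be the centralizer of $S$ in $\fg$. If $\fs$ is a stable Cartan subalgebra, then for suitable $M>0$ the power $\sigma^M=\Ad(s^M)$ is trivial on $\fs$. As $s^M$ also generates a dense subgroup of $S$, we get $\fs\subset\fm$. Since $\fh^w$ is central in $\fm$, the subalgebra $\fh\cap\fm'$ is elliptic, hence top in $\fm'$ by Theorem~\ref{thm:top}. So $m(\fs)\preceq m(\fh)$, and $sn\in\Ntop$.
\end{proof}

\section{Kac diagrams for arbitrary conjugacy classes in $W\vartheta$}

\subsection{Canonical lifts}\label{sec:canon}
For a closed subsystem $\Sigma$ of the root system, let $G_\Sigma$ be the semisimple subgroup generated by its root groups. For $w\in W\vartheta$ let $\Phi_w$ be the set of roots vanishing on $\fh^w$. Conjugate $w$ so that a general real point of $\fh^w$ is dominant. Then $\Phi_w$ has a $\vartheta$-stable basis $J\subset\Delta$, and $w$ is elliptic in $W_J\vartheta$. A \emph{canonical lift} of $w$ is a lift $n\in G_{\Phi_w}\vartheta$. All such lifts are conjugate, and we let $\zeta(w)$ be the $G$-class of $\Ad(n)$.

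This depends only on the class of $w$. Indeed, suppose $xwx^{-1}$ is a second such representative, with basis $J'$. After conjugating $w$ by $W_J$ we may assume $xJ=J'$. Then $x\vartheta x^{-1}$ lies in $W_{J'}\vartheta$ and preserves $J'$, so it equals $\vartheta$. The Tits lift of $x$ thus commutes with $\vartheta$ and carries canonical lifts to canonical lifts.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{10.3cm}|}
\hline
$A_\ell$, ${}^2A_{2\ell-1}$, ${}^3D_4$, $G_2$ & none\\ \hline
${}^2A_{2\ell}$ & $(2k)\to(k,k)$ for $k$ odd\\ \hline
$C_\ell$ & $(2k;\ )\to(\ ;k,k)$\\ \hline
$D_\ell$, ${}^2D_\ell$ & $(2k;k,k)\to(\ ;2k,2k)$\\ \hline
$B_\ell$ & the arrows of $D_\ell$; also $(1;\ )\to(\ ;1)$ if the initial class has an odd number of negative cycles\\ \hline
$F_4$ & $\tilde A_1\to2A_1$; \ $A_1+\tilde A_1\to3A_1\to D_4(a_1)$; \ $B_2\to A_3$;\newline $2A_1+\tilde A_1\to4A_1$; \ $B_3\to D_4$\\ \hline
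$E_6$ & $3A_1\to D_4(a_1)$\\ \hline
${}^2E_6$ & $-A_1\to-D_4(a_1)$\\ \hline
$E_7$ & the arrow of $E_6$; \ $4A_1\to D_4(a_1)+A_1$; \ $5A_1\to2A_3$;\newline $6A_1\to2A_3+A_1$\\ \hline
$E_8$ & the arrows of $E_7$; \ $2A_3+A_1\to2D_4(a_1)$; \ $7A_1\to2A_3+2A_1$;\newline $A_2+3A_1\to D_4(a_1)+A_2$; \ $D_4+3A_1\to D_5(a_1)+A_3$;\newline $A_3+3A_1\to D_4(a_1)+A_3\to D_8(a_3)$\\ \hline
\end{tabular}
\medskip
\caption{Classes with the same Kac diagram. Each arrow lowers $\dim\fh^w$ by one.}\label{tab}
\end{table}

Table~\ref{tab} uses the following conventions. In type ${}^2A$ a class is labeled by the cycle type of $-w$. In types $B$, $C$, $D$, and ${}^2D$ it is labeled by $(\lambda;\mu)$, the lengths of its positive and negative cycles. An arrow changes the displayed cycles and leaves the others alone. In the exceptional types we use the names of~\cite{Ca}, with $W\vartheta=-W$ for ${}^2E_6$. Where a name is ambiguous in $E_7$ or $E_8$, we mean the $3A_1$ contained in $D_4$, the parabolic $4A_1$, and the $2A_3$ contained in $D_6$.

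\begin{theorem}\label{thm:fibers}
Every nonempty fiber of $\zeta$ on $[W\vartheta]$ contains exactly one class for which $\dim\fh^w$ is minimal. If $\fg$ is simple, the fibers are the equivalence classes generated by the arrows in Table~\ref{tab}.
\end{theorem}

The proof occupies the rest of the paper. We may assume that $\vartheta$ permutes the $k$ simple ideals cyclically. Taking $k$-th powers and restricting to one ideal is then a bijection on classes, both of Weyl group elements and of automorphisms. It preserves $\dim\fh^w$ and canonical lifts. So we assume that $\fg$ is simple.

In the classical types we use the matrix computations of~\cite[Section~3]{DH}, extended to Levi subgroups. We often use that the polynomials $t^a-1$ for odd $a$ and $t^a+1$ for all $a\ge1$ are multiplicatively independent. This holds because their cyclotomic factors of largest index are distinct.

\subsection{The fibers for types $A_{\ell-1}$ and ${}^2A_{\ell-1}$}
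In type $A_{\ell-1}$, a canonical lift $n\in\mathrm{SL}_\ell$ of cycle type $\lambda$ has $\det(1+tn)=\prod_i(1+t^{\lambda_i})$. If $\lambda$ and $\lambda'$ have the same diagram, then $\prod(1+t^{\lambda_i})=\prod(1+(zt)^{\lambda'_j})$ for a root of unity $z$. Taking absolute values of coefficients, we may replace $z$ by $1$. So $\lambda=\lambda'$.

In type ${}^2A_{\ell-1}$, write $\Ad(n)X=-MX^TM^{-1}$ with $M\in\mathrm{GL}_\ell$. Conjugacy of automorphisms is congruence of the matrices $M$. The congruence class of $M$ determines, and is determined by, the similarity class of $C=MM^{-T}$. For if $M$ and $SM$ give the same $C$, then $SM=MS^T$, and a square root $h$ of $S$ that is a polynomial in $S$ satisfies $hMh^T=SM$.

For $\vartheta$ itself we have $M^T=(-1)^{\ell-1}M$. For a canonical lift, $M$ is monomial and $C$ is semisimple. On a cycle of $-w$ of odd length $a$, the matrix $C$ is a monomial $a$-cycle of determinant one. A cycle of length $2a$ occupies two $\mathrm{GL}_a$ blocks of the Levi subgroup. On each of these $C$ is a monomial $a$-cycle of determinant $(-1)^{(\ell-1)a}$. So $C$ has characteristic polynomial
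\[
\prod_{\lambda_i\text{ odd}}(t^{\lambda_i}-1)\prod_{\lambda_i=2a}\bigl(t^a+(-1)^{\ell a}\bigr)^2 .
\]
If $\ell$ is even, this determines $\lambda$. If $\ell$ is odd, it determines $\lambda$ exactly up to the arrows $(2k)\to(k,k)$ with $k$ odd. Since $\dim\fh^w$ is the number of even parts, its minimum in a fiber occurs only at the partition with no part congruent to $2$ modulo $4$.

\subsection{The fibers for types $B_\ell$, $C_\ell$, $D_\ell$, and ${}^2D_\ell$}
We take the lift $n$ in $\mathrm{SO}_{2\ell+1}$, $\mathrm{Sp}_{2\ell}$, or $\mathrm O_{2\ell}$. A positive $a$-cycle is lifted to $\mathrm{SL}_a$. On the span of a negative $k$-cycle, $n^{2k}$ is $1$ in the orthogonal case and $-1$ in the symplectic case. Put $P_\lambda=\prod_i(t^{\lambda_i}+(-1)^{\lambda_i})^2$, and let $\epsilon\in\{0,1\}$ be the parity of the number of parts of $\mu$. In types $B$, $C$, and $D$ (twisted or not), the characteristic polynomial $q_w$ of $n$ is, respectively,
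\[
(t-(-1)^\epsilon)P_\lambda\prod_j(t^{2\mu_j}-1),\qquad
P_\lambda\prod_j(t^{2\mu_j}+1),\qquad
P_\lambda\prod_j(t^{2\mu_j}-1).
\]

The diagram $\zeta(w)$ determines $q_w$. This is clear in type $B$. In the other types we must allow for $q_w(t)=q_{w'}(-t)$. There the multiplicity of the root $1$ minus that of $-1$ is twice the number of odd parts of $\lambda$. This number is nonnegative for both $w$ and $w'$, so it vanishes for both. Then both polynomials are even, and $q_w=q_{w'}$.

Conversely, $q_w$ determines the $G$-class of $n$, except in type $D_\ell$ when neither $1$ nor $-1$ is a root. The exception occurs when $\mu$ is empty and all parts of $\lambda$ are even. Then $q_w$ determines $(\lambda;\mu)$, which labels two $W$-classes. Their canonical lifts are exchanged by an element of determinant $-1$. They are not $\mathrm{SO}_{2\ell}$-conjugate, since their centralizers in $\mathrm O_{2\ell}$ are connected. Also $-n$ is conjugate to $n$, since $-1\in\prod\mathrm{SL}_{\lambda_i}$. So each of these classes is alone in its fiber.

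The arrows preserve $q_w$. They lower $\dim\fh^w$, which is the number of parts of $\lambda$. It therefore suffices to show that if $q_w=q_{w'}$ and no arrow starts at $w$ or at $w'$, then $w$ and $w'$ have the same label. In type $C$ all parts of $\lambda$ and $\lambda'$ are then odd, and multiplicative independence gives the claim.

In types $D$ and ${}^2D$, let $l_a$ be the multiplicity of $a$ in $\lambda$, and let $c_a$ be the number of parts of $\mu$ of the form $2^ia$ with $i\ge0$. For $b$ odd, a part $2^ib$ of $\mu$ contributes
\[
(t^{2b}-1)(t^{2b}+1)(t^{4b}+1)\cdots(t^{2^ib}+1),
\]
with $i$ factors after the first. So $q_w$ determines $l_b$ and $c_b$ for odd $b$, and $c_a+2l_a$ for even $a$. Suppose the labels differ. Let $a$ be minimal with $c_a\ne c'_a$, say $c_a<c'_a$. Then $a=2k$ is even, $l_{2k}>l'_{2k}\ge0$, and
\[
c_k=c'_k\ge c'_{2k}\ge c_{2k}+2 .
\]
So $w$ has a positive $2k$-cycle and two negative $k$-cycles. An arrow then starts at $w$, a contradiction.

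In type $B$, the multiplicity of $1$ minus that of $-1$ in $q_w$ is $2(l_1-\epsilon)+1$. If $\epsilon=1$ and $\epsilon'=0$, then $l_1=l'_1+1>0$, and an arrow starts at $w$. So $\epsilon=\epsilon'$. We cancel the linear factor and argue as in type $D$.

\subsection{The arrows for the exceptional types}
We show that classes joined by an arrow have the same diagram. Suppose first that $\vartheta=1$. Then the canonical lifts of any $w$ are its lifts in $G_{\Phi_w}$. So a canonical lift in a subgroup $G_\Sigma$ is canonical in $G$.

Suppose $\Sigma_1+\Sigma_2$ is a closed subsystem. Suppose $u,u'\in W(\Sigma_1)$ have the same diagram for $G_{\Sigma_1}$, with $u'$ elliptic there. Their canonical lifts are then conjugate in $G_{\Sigma_1}$ itself, because central translates of a lift of $u'$ are again lifts of $u'$. Hence $\zeta(uy)=\zeta(u'y)$ for all $y\in W(\Sigma_2)$.

For $E_\ell$, take the arrow $(2;1,1)\to(\ ;2,2)$ in $\Sigma_1=D_4$, which is $3A_1\to D_4(a_1)$. Let $\Sigma_2$ be the orthogonal subsystem, which is $\emptyset$, $3A_1$, or $D_4$. As $y$ runs through the available classes among
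\[
1,\ A_1,\ 2A_1,\ 3A_1,\ D_4(a_1),\ 4A_1,\ A_2,\ D_4,\ A_3,
\]
we obtain the arrows in the order listed, except for the last arrow of $E_8$. That one is $(4;2,2)\to(\ ;4,4)$ in $D_8$. For $F_4$ use the same arrow in $D_4$, together with the arrows $(1;\mu)\to(\ ;\mu,1)$ in $B_2$, $B_2+A_1$, $B_3$, and $B_4$.

In types $E_\ell$, ${}^2E_6$, and ${}^3D_4$, \emph{canonical lifts are standard}. To see this, take $w\in W_J\vartheta$ as in Section~\ref{sec:canon} and $\nu\in Q^w$. Then $\nu$ is orthogonal to $\Phi_w$, so it is fixed by $W_J$ and hence by $\vartheta$. By Lemma~\ref{lem:pinned}, $\vartheta$ fixes $e^\nu$. For $\alpha\in\Phi_w$ we have $|\nu+\alpha|^2>|\nu|^2$, so the root space of $\alpha$ kills $e^\nu\in\cV$. Thus $G_{\Phi_w}$ fixes $e^\nu$ too.

For ${}^2E_6$, let $\sigma$ be a standard lift of $-s_\alpha$, where $s_\alpha$ is a reflection. Choose a Levi subalgebra $\fz\oplus\fm'$ of type $D_4$ having $\alpha$ as a root. Then $\sigma$ is $-1$ on $\fz$. On $\fm'$ it lifts an element of class $3A_1$ and fixes the root space of $\alpha$, so it is a standard lift. By the arrow in $D_4$, it has characteristic polynomial $\phi_4^2$ on some Cartan subalgebra of $\fm'$. So $\sigma$ is conjugate to a lift of the elliptic class with polynomial $\phi_2^2\phi_4^2$, which is $-D_4(a_1)$.

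\subsection{The fibers for types $E_\ell$, ${}^2E_6$, and ${}^3D_4$}
Let $\chi_w$ be the characteristic polynomial of $w$ on $\fh$. We take the following facts from Carter's tables~\cite{Ca}.
\begin{enumerate}[label=(\roman*)]
\item None of $\phi_{16}$, $\phi_3\phi_6^3$, and $\phi_1\phi_2^3\phi_{12}$ is a $\chi_w$.
\item If $\chi_w$ equals $\phi_8^2$ or is divisible by $\phi_4^2$, then $w$ is the target of an arrow, or $w$ is $D_8(a_1)$ or the parabolic $2A_3$ in $E_8$.
\item The polynomial $\chi_w$ determines the class of $w$, apart from the families in the table below.
\end{enumerate}
For ${}^3D_4$ the seven classes have the polynomials $\phi_1^2\phi_3$, $\phi_1\phi_2\phi_3$, $\phi_1\phi_2\phi_6$, $\phi_2^2\phi_6$, $\phi_3^2$, $\phi_6^2$, $\phi_{12}$. Next to each family in (iii) we record how many roots, or weights of the $56$-dimensional representation, each of its classes fixes.
\[
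\renewcommand{\arraystretch}{1.2}
\begin{array}{l|lll}
E_8,\ \text{roots}&4A_1\colon 24,8& A_3+2A_1\colon 12,4& 2A_3\colon 4,0\\
&A_7\colon 2,0&\multicolumn{2}{l}{A_5+A_1\text{ (twice) and }D_4+A_2\colon 6,2,0}\\ \hline
E_7,\ \text{roots}&3A_1\colon 24,8& A_3+A_1\colon 12,4& A_5\colon 6,2\\ \hline
E_7,\ \text{weights}&4A_1\colon 8,0& A_3+2A_1\colon 4,0& A_5+A_1\colon 2,0
\end{array}
\]

\begin{lemma}\label{lem:poly}
Suppose $\zeta(w)=\zeta(w')$, and $j=\dim\fh^w-\dim\fh^{w'}\ge0$. Then either $\chi_w=\chi_{w'}\cdot(\phi_1\phi_2^3/\phi_4^2)^j$, or $\chi_{w'}=\phi_8^2$ and $\chi_w$ is $\phi_1\phi_2\phi_4^3$ or $\phi_1^2\phi_2^4\phi_4$. If $j=0$, then $w$ and $w'$ are conjugate.
\end{lemma}

\begin{proof}
The class $\zeta(w)$ contains a standard lift $\sigma$ of $w$ that permutes the $\pm e^\nu$. Its graded trace on $\cV$ is
\begin{equation}\label{eq:trace}
F_\sigma(q)=\sum_{\nu\in Q^w}q^{|\nu|^2/2}\ \prod_{r\ge1}\det(1-q^rw)^{-1}.
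\end{equation}
Write $\det(1-tw)=\prod_a(1-t^a)^{b_a}$ with $b_a\in\Z$. As $s\to0^+$, we have $-s\log\prod_r(1-e^{-rs})\to\pi^2/6$, while the theta series at $q=e^{-s}$ is at least $1$ and grows at most polynomially in $1/s$. So $s\log F_\sigma(e^{-s})$ tends to $\frac{\pi^2}{6}\sum_ab_a/a$. Thus $\zeta(w)$ determines $\sum_a b_a/a$.

For odd $c$, the power $\sigma^c$ is standard. Indeed, it acts on the $e^\nu$ with $\nu\in Q^{w^c}$ by a $w$-invariant character $\eta$ with values $\pm1$, and
\[
\eta(\nu)=\eta(\nu)^c=\eta(\nu+w\nu+\dots+w^{c-1}\nu)=1 .
\]
Passing from $w$ to $w^c$ replaces $1-t^a$ by $(1-t^{a/g})^g$, where $g=\gcd(a,c)$. So for every odd $c$ the diagram determines
\[
\sum_{k\text{ odd}}\frac{\gcd(k,c)^2}{k}B_k,\qquad\text{where}\quad B_k=\sum_{i\ge0}2^{-i}b_{2^ik}.
\]
We have $\gcd(k,c)^2=\sum_{e\mid k,\,e\mid c}J_2(e)$, where Jordan's totient $J_2$ is positive. So two M\"obius inversions recover every $B_k$. Since $m_e=\sum_{e\mid a}b_a$, for every odd $k$ the diagram determines
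\[
\sum_{k'\text{ odd},\ k\mid k'}B_{k'}=m_k-\sum_{i\ge1}2^{-i}m_{2^ik}.
\]
For large $M$ the power $\sigma^{2^M}$ has odd order and permutes the $\pm e^\nu$, so it is standard. Applying the above to it, we see that the diagram also determines $m_k+\sum_{i\ge1}2^{i-1}m_{2^ik}$.

Put $\delta_e=m_e(w)-m_e(w')$. The rank is at most $8$ and $\phi_{16}$ does not occur. So for odd $k$ the two invariants give
\[
\delta_k+\delta_{2k}+2\delta_{4k}+4\delta_{8k}=0,\qquad 4\delta_{2k}+6\delta_{4k}+11\delta_{8k}=0 .
\]
In particular $\delta_{8k}$ is even. If it is nonzero, then $k=1$, one of the polynomials is $\phi_8^2$, and the other has $2m_2+3m_4=11$. This is the second alternative. Otherwise each $(\delta_k,\delta_{2k},\delta_{4k})$ is an integer multiple of $(1,3,-2)$. A nonzero multiple with $k>1$ would force one polynomial to be $\phi_3\phi_6^3$, contrary to (i). This leaves the first alternative.

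If $j=0$, then $\chi_w=\chi_{w'}$. The coefficient of $q$ in \eqref{eq:trace} is $\tr(w)$ plus the number of fixed roots, so $w$ and $w'$ fix equally many roots. In type $E_7$, the diagram determines up to sign the trace of a canonical lift on the $56$-dimensional minuscule representation. This trace is the number of fixed weights, because $G_{\Phi_w}$ acts trivially on their weight spaces. By (iii), $w$ and $w'$ are conjugate.
\end{proof}

By Lemma~\ref{lem:poly}, the members of a fiber have distinct values of $\dim\fh^w$. Suppose a fiber has more than one member, and let $w'$ have the least value. Then $w'$ is as in (ii). If $w'$ is the target of an arrow, the arrows already supply a member of the fiber for each polynomial that Lemma~\ref{lem:poly} allows, so there are no other members. The class $D_8(a_1)$ has polynomial $\phi_4^2\phi_{12}$ and is excluded by (i). If $w'$ were the parabolic $2A_3$, the fiber would contain $5A_1$. It would then contain the other $2A_3$, contrary to the case $j=0$ of the lemma.

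\subsection{The fibers for types $F_4$ and $G_2$}
Fold $E_6$ to $F_4$. The $25$ classes of $W(F_4)$ are~\cite{Ca} the eleven in Table~\ref{tab} together with
\begin{gather*}
1,\quad A_1,\quad A_2,\quad \tilde A_2,\quad B_2+A_1,\quad C_3,\quad \tilde A_2+A_1,\quad A_2+\tilde A_1,\\
A_2+\tilde A_2,\quad A_3+\tilde A_1,\quad C_3+A_1,\quad B_4,\quad F_4,\quad F_4(a_1).
\end{gather*}
Their images in $W(E_6)$ are given by the substitutions
\[
\tilde A_k\mapsto2A_k,\quad B_k\mapsto D_{k+1},\quad C_3\mapsto A_5,\quad F_4\mapsto E_6,\quad F_4(a_1)\mapsto E_6(a_2).
\]
Each class is elliptic in the closed subsystem that names it, and its image is elliptic in the unfolded subsystem. So canonical lifts in $F_4$ are canonical in $E_6$. By the result for $E_6$, two classes with the same diagram have equal images, or have the images $3A_1$ and $D_4(a_1)$. From the substitutions, this happens only for classes connected by arrows. Each connected family in the $F_4$ row is a chain, so it has a unique member with $\dim\fh^w$ minimal.

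In the same way, the six classes of $W(G_2)$ unfold to $1$, $A_1$, $3A_1$, $4A_1$, $A_2$, and $D_4$ in $W(D_4)$. These have distinct diagrams, because the only arrow in $D_4$ is $3A_1\to D_4(a_1)$. This completes the proof of Theorem~\ref{thm:fibers}.\qed

\end{document}
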